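\documentclass[onecolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title{Optimal-Rate Constrained Codes With Constant Error Propagation for Every Finite Set of Forbidden Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Constrained codes keep error-prone patterns out of stored or transmitted data. Hareedy, Dabak, and Calderbank gave a general method that turns a finite set of forbidden patterns into a rule for indexing all allowed words of a given length. Such a rule carries the largest possible number of message bits, but one wrong symbol can corrupt all of them. In this paper, we show that the optimal rate is compatible with constant error propagation. For every finite set of forbidden patterns and every length $m$, we index the $N$ allowed words by $0,1,\dots,N-1$ so that changing $D$ symbols changes at most $KD$ bits of the index, where $K$ does not depend on $m$. This is a worst-case bound, and no assumption is made on the patterns. After a polynomial-time precomputation, encoding and decoding take linear time. If the patterns are $q$-ary, have length at most $p$, and permit bridging with $\tau$ symbols, then $K=O((p+\tau)\log q)$. We also obtain constant error propagation at the optimal rate for every irreducible constrained system, including systems that no finite set of patterns describes.
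\end{abstract}

\section{Introduction}\label{sec_intro}

The study of sequences that avoid prescribed patterns began with Shannon \cite{shannon}, who determined their capacity. Constrained codes have since become a standard part of magnetic, optical, and electronic storage \cite{mrs}. Three quantities matter in their design: the rate, the complexity, and the number of message bits that a channel error destroys. The last one is called the error propagation.

One classical design uses finite-state machines. For finitely many forbidden patterns, the state-splitting algorithm of Adler, Coppersmith, and Hassner \cite{ach} gives a sliding-block decoder at any rational rate up to capacity. The decoding window bounds the error propagation. However, this window is at least as long as the denominator of the rate, so it grows without limit as the rate approaches an irrational capacity.

The other classical design, due to Tang and Bahl \cite{tang} and Cover \cite{cover}, takes the message to be the lexicographic index of the codeword. Hareedy, Dabak, and Calderbank \cite{hdc} developed it into a general method for lexicographically-ordered constrained (LOCO) codes. Their main result is an encoding-decoding rule, derived from a finite set of forbidden patterns, that matches the $N(m)$ allowed words of length $m$ with the integers below $N(m)$. The message length $\lfloor\log_2N(m)\rfloor$ is then optimal. Ryabko gave other general algorithms for enumerative coding \cite{ryabko1,ryabko2}. The known weakness of this design is that one symbol error can ruin a whole message \cite{janssen}. For this reason, among others, the authors of \cite{hdc} use moderate lengths and also offer codes of lower rate.

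In this paper, we keep the codebook and the rate of a LOCO code, and we replace its rule with one whose error propagation is bounded by a constant. The new rule exists for every finite set of forbidden patterns and every length. It writes the index as a bitwise exclusive-or of terms that have few $1$'s, and each symbol affects only a bounded number of these terms. The main difficulty is that exact counting needs unbounded precision. We find this precision in long phrases, and we arrange that even a long phrase contributes only a bounded number of $1$'s to the index.

Several earlier ideas enter the construction. Stopping a carry by making it depend only on fresh data is the idea behind the base conversion of Dodis, P\u{a}tra\c{s}cu, and Thorup \cite{dpt}. Partitioning the paths that leave a state comes from state splitting \cite{ach}. Parsing at locally recognizable places is familiar from marker methods in ergodic theory \cite{keane}. Gray codes are a standard tool for embedding grids in hypercubes \cite{miller}.

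Section~\ref{sec_main} states the results. Section~\ref{sec_cubes} develops the arithmetic that we need. Section~\ref{sec_steps} presents the method in six steps, and Section~\ref{sec_sofic} extends it beyond finite sets of patterns. Section~\ref{sec_comp} gives examples and comparisons, and Section~\ref{sec_conc} closes the paper.

\section{Error Propagation of Indexing Rules}\label{sec_main}

Fix an alphabet $\Sigma$ of size $q\geq2$. Logarithms are binary, and $[x,y)$ is an interval of integers. We write $\|x\|$ for the number of $1$'s in the binary expansion of $x\geq0$, and call it the \textit{weight} of $x$. It satisfies $\|x+y\|\leq\|x\|+\|y\|$. Bitwise exclusive-or (XOR) is denoted by $\oplus$, and the Hamming distance between words by $d$.

\begin{definition}
Let $\cC_m\subseteq\Sigma^m$ have $N(m)\geq1$ words. An \textit{indexing rule} is a bijection $g:\cC_m\to[0,N(m))$. It has \textit{error propagation at most $K$} if
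\begin{equation}
\|g(\bc)\oplus g(\bc')\|\leq K\,d(\bc,\bc')\quad\text{for all }\bc,\bc'\in\cC_m.
\end{equation}
Rules for growing $m$ are \textit{efficient} if, after a precomputation in time polynomial in $m$, both $g$ and $g^{-1}$ can be evaluated with $O(m)$ operations on $O(\log m)$-bit words.
\end{definition}

\begin{example}
Let $\Sigma=\{0,1,2,3\}$ and $m\geq2$, forbid $00,11,22,33$, and put $s=\lfloor\log N(m)\rfloor$. Codewords that share their first $m-1$ symbols have lexicographic indices $3i,3i+1,3i+2$ for some $i$. Since $3\nmid2^{s-1}$, the indices $2^{s-1}-1$ and $2^{s-1}$ belong to codewords at distance $1$. Thus, one symbol error can flip all $s=\Theta(m)$ message bits under the lexicographic rule.
\end{example}

\begin{theorem}\label{thm_main}
Let $\cT$ be any finite set of forbidden patterns, each of length at most $p$, where $p\geq1$. Let $\cC_m$ consist of all words of length $m$ that contain no pattern in $\cT$. There is a constant $K$, depending only on $\Sigma$ and $\cT$, such that all nonempty codes $\cC_m$ have efficient indexing rules with error propagation at most $K$.

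If any two allowed words of length $p$ can be joined into an allowed word by inserting exactly $\tau$ symbols between them, then $K=O((p+\tau)\log q)$ with an absolute implied constant.
\end{theorem}

A \textit{constrained system} is the set of words read along the paths of a finite labeled directed graph. It is \textit{irreducible} if the graph can be chosen strongly connected. Charge constraints are examples that in general need infinitely many forbidden patterns \cite{mrs}.

\begin{theorem}\label{thm_sofic}
Let $\cC_m$ consist of all words of length $m$ in an irreducible constrained system. The codes $\cC_m$ have efficient indexing rules whose error propagation is bounded independently of $m$.
\end{theorem}

The guarantee extends to received words that violate the constraint.

\begin{corollary}\label{cor_dec}
In either theorem, let $s=\lfloor\log N(m)\rfloor$. There are an encoder $\mathrm{Enc}:\{0,1\}^s\to\cC_m$ and a decoder $\mathrm{Dec}:\Sigma^m\to\{0,1\}^s$, both efficient in the above sense, such that for every message $\mathbf b$ and every $\mathbf y\in\Sigma^m$,
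\[
d(\mathrm{Dec}(\mathbf y),\mathbf b)\leq2K\,d(\mathbf y,\mathrm{Enc}(\mathbf b)).
\]
\end{corollary}

\begin{IEEEproof}
Encode with $g^{-1}$. To decode, find a codeword $\widehat\bc$ nearest to $\mathbf y$ by the Viterbi algorithm, and output the $s$ least significant bits of $g(\widehat\bc)$. The triangle inequality gives $d(\widehat\bc,\mathrm{Enc}(\mathbf b))\leq2d(\mathbf y,\mathrm{Enc}(\mathbf b))$.
\end{IEEEproof}

\section{The Arithmetic of Cubes}\label{sec_cubes}

From now on, $O(1)$ denotes a bound that depends only on the constraint. The constants implied by $O(\log C)$ in this section are absolute.

A \textit{cube of level $\ell$} is a labeled copy of $[0,2^\ell)$. We view a finite family $\cF$ of cubes as their disjoint union, so each point is an integer that remembers its cube. The \textit{size} $|\cF|$ is the number of points. The family is \textit{$C$-thin} if it has at most $C$ cubes of each level. It is \textit{full of height $k$} if the levels that occur are exactly $0,\dots,k-1$. In a full family, each cube has at most one point more than all smaller cubes together. Hence, a full family $\cF$ has a subfamily of every size from $0$ to $|\cF|$.

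Every $N\geq0$ has a unique expansion $N=\sum_{\ell<k}\beta_\ell2^\ell$ with digits $\beta_\ell\in\{1,2\}$. Let $\cB(N)$ be the family with $\beta_\ell$ cubes of level $\ell$. It is $2$-thin and full, and its height $k$ satisfies $2^k-1\leq N\leq2^{k+1}-2$. We also put
\[
\Omega(N)\triangleq\{x\oplus N:0\leq x<N\}.
\]
Since $x<N$ exactly when the highest bit in which they differ is a $1$ of $N$, the set $\Omega(N)$ is the union of the intervals $[2^\ell,2^{\ell+1})$ over the positions $\ell$ of the $1$'s of $N$.

Two multisets of integers are \textit{$W$-close} if some bijection between them changes at most $W$ bits of each element. This relation is preserved by disjoint unions, and by XOR of both multisets with the same integer. We write $X\approx Y$ if $X$ and $Y$ are $O(1)$-close.

\begin{lemma}\label{lem_merge}
A $C$-thin family of size $N$ is $(\log C+2)$-close to $\Omega(N)$. The bijection translates each cube by a multiple of its size. In particular, any two $O(1)$-thin families of equal size are $O(1)$-close.
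\end{lemma}

\begin{IEEEproof}
Process the levels upward. At level $\ell$, list the cubes carried from below, then the original cubes, and number the list from $0$. Join cubes $2i$ and $2i+1$ as the lower and upper halves of carried cube $i$ of level $\ell+1$. By induction, each list has at most $2C$ members. By uniqueness of the binary expansion, a cube is left over exactly when bit $\ell$ of $N$ is $1$. Put that cube on $[2^\ell,2^{\ell+1})$. A point that starts in cube number $i<2C$ acquires some of the binary digits of $i$ and one leading $1$.
\end{IEEEproof}

A family \textit{tiles} an interval \textit{with weight $W$} if each cube $Q$ has an \textit{offset} $\omega$, divisible by $|Q|$ and of weight at most $W$, such that the sets $\omega+Q$ partition the interval. Note that $\omega+x=\omega\oplus x$ for $x\in Q$.

\begin{lemma}\label{lem_interval}
Let $C\geq2$, and let $x=a2^b$ with integers $0\leq a\leq C$ and $b\geq0$. Let $\cH$ be a $C$-thin family of size $y-x$ in which the size of every cube divides $y$. Then $\cH$ tiles $[x,y)$ with weight $O(\log C)$.
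\end{lemma}

\begin{IEEEproof}
Lay out the cubes in order of nondecreasing size. Counting back from $y$ shows that the offset of a cube of level $\ell$ is divisible by $2^\ell$. Counting forward shows that it equals $x+z$ with $z<2C2^\ell$. If $\ell\leq b$, then $2^\ell\mid z$, so $\|x+z\|\leq\|a\|+\|z\|=O(\log C)$. If $\ell>b$, the offset is a multiple of $2^\ell$ below $3C2^\ell$.
\end{IEEEproof}

The next lemma permits an unbounded number of cubes on a level.

\begin{lemma}\label{lem_tile}
Let $C\geq2$. Let $\cF_1,\dots,\cF_f$ be nonempty, full, $C$-thin families, at most $C$ of which have any given height. If their total size is $2^k$, then their union tiles $[0,2^k)$ with weight $O(\log C)$.
\end{lemma}

\begin{IEEEproof}
Order the families by their heights $k_1\leq\dots\leq k_f$, and put $S_i=\sum_{j\leq i}|\cF_j|$. Let $R_i$ be the least multiple of $2^{k_i}$ that is at least $S_{i-1}$. Since $R_i-S_{i-1}\leq2^{k_i}-1\leq|\cF_i|$, some subfamily $\cF_i'\subseteq\cF_i$ has size $R_i-S_{i-1}$. Set $R_{f+1}=2^k$ and $\cF'_{f+1}=\emptyset$. The family
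\begin{equation}\label{eqn_H}
\cH_i\triangleq(\cF_i\setminus\cF_i')\sqcup\cF_{i+1}'
\end{equation}
is $2C$-thin and has size $R_{i+1}-R_i$. The sizes of its cubes divide $R_{i+1}$. Moreover, $R_i\leq S_i\leq\sum_{j\leq i}C2^{k_j}\leq2C^22^{k_i}$. Lemma~\ref{lem_interval}, with $2C^2$ in place of $C$, tiles $[R_i,R_{i+1})$ by $\cH_i$. Since $R_1=0$, these intervals partition $[0,2^k)$.
\end{IEEEproof}

\section{Steps of the Method}\label{sec_steps}

This section proves Theorem~\ref{thm_main}. Any rule will do for $m<p$, so we assume $m\geq p$. \textbf{The construction has six steps:}
\begin{enumerate}
\item \textit{Divide the codeword into blocks of constant length, and rank the choices for each block.}
\item \textit{Group the blocks into phrases by a local test.}
\item \textit{Partition the phrases into classes whose sizes are exact powers of $2$.}
\item \textit{Give each phrase offsets of bounded weight inside its class.}
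\item \textit{Label the part of the codeword, if any, that has only polynomially many choices.}
\item \textit{Combine the offsets and labels into the encoding-decoding rule.}
\end{enumerate}
\vspace{0.7em}

\textbf{Step~1) Blocks and Ranks:} A \textit{state} is an allowed word of length $p$. The \textit{state graph} has an edge for each allowed way of appending a symbol and keeping the last $p$ symbols. Let $N_v(x)$ count the words $z$ of length $x$ for which $vz$ is allowed.

We use a standard fact \cite[Sec.~V.3]{flajolet}. For each regular language there is an $h\geq1$ such that, as $x\to\infty$ along the multiples of $h$, the number of words of length $x$ is either eventually zero or asymptotic to $\alpha x^e\lambda^x$, with $\alpha>0$, $\lambda\geq1$, and an integer $e\geq0$. Choose one $h$ that works for all $N_v$ and is divisible by the length of every simple cycle of the state graph. The \textit{type} of $v$ is $(\lambda_v,e_v)$, or $(0,0)$ in the eventually zero case. Types are ordered lexicographically. A state is \textit{expanding} if $\lambda_v>1$, and \textit{slow} otherwise.

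If a path of length $y$ leads from $v$ to $w$, then $N_w(x)\leq N_v(x+y)$. Thus, the type cannot increase when $h\mid y$. The asymptotics also give an integer $\kappa\geq1$ such that
\begin{equation}\label{eqn_kappa}
N_w(x)\leq\kappa N_v(x)
\end{equation}
whenever $h\mid x$, the state $v$ is expanding, and the type of $w$ is at most that of $v$.

Let $L\geq p$ be a multiple of $h$, and call a word of length $L$ a \textit{block}. A block allowed after an expanding state is \textit{good} if it leads to a state of the same type. Write $N_v(L+x)=\sum N_w(x)$, with one term for each allowed block. Dividing by $x^{e_v}\lambda_v^x$ and letting $x\to\infty$ gives $\alpha_v\lambda_v^L=\sum\alpha_w$, with one term for each good block. The number of good blocks therefore grows exponentially in $L$. Put
\[
A\triangleq\max\{2,\max_vN_v(L)\}\leq q^L,\qquad r\triangleq80\kappa^2\lceil\log A\rceil.
\]
Since $r$ grows at most linearly in $L$, we can fix $L$ so that every expanding state has at least $2r+2$ good blocks. By (\ref{eqn_kappa}), every expanding $v$ then satisfies
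\begin{equation}\label{eqn_double}
N_v((i+1)L)\geq2N_v(iL),\quad i\geq0.
\end{equation}

Write $m=m_0+nL$ with $p\leq m_0<p+L$. A codeword consists of a \textit{header} of length $m_0$, also called block $0$, followed by blocks $1,\dots,n$. \textit{Position $t$} is the end of block $t$. The state $v_t$ at that position depends only on block $t$. The \textit{size} of a prefix that ends at position $t$ is its number of completions, $N_{v_t}((n-t)L)$. We ignore prefixes of size zero.

When $v_{t-1}$ is expanding, number the choices for block $t$ by $0,1,2,\dots$. The good blocks come first, in order of nonincreasing size of the resulting prefix. The other blocks follow. We break ties, and order the other blocks, lexicographically. The number $a_t$ of the actual block is its \textit{rank}. It depends only on $t$ and on blocks $t-1$ and $t$. We set $a_0=1$.\vspace{0.7em}

\textbf{Step~2) Phrases:} Call the ranks $1,3,\dots,2r-1$ \textit{openers} and the ranks $2,4,\dots,2r$ \textit{repeaters}. Let $t^*$ be the first position with a slow state, or $n$ if there is none. Positions $0$ and $t^*$ are \textit{cuts}. A position $0<t<t^*$ is a cut unless one of the following holds:
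\begin{itemize}
\item $a_t=0$;
\item $a_t$ is a repeater, and $a_{t-1}$ is an opener or equals $a_t$;
\item $a_t$ is an opener, $a_{t-1}$ is not an opener, and $t-1$ is a cut.
\end{itemize}
In the third case, the status of $t-1$ is decided by the first two cases. Also, slow states are followed only by slow states. Hence, whether $t$ is a cut depends only on $t$ and on blocks $t-3,\dots,t$.

The blocks between consecutive cuts form a \textit{phrase}, and those after $t^*$ form the \textit{tail}. The \textit{node} at a cut is $u=(t,v_t,a_t)$. It has $N(u)\triangleq N_{v_t}((n-t)L)$ completions, and it determines how each of them is parsed. The node is \textit{active} if $t<n$ and $v_t$ is expanding.

Fix an active node $u=(t,v,a)$. We describe the block sequences that leave $u$ by their ranks, measure their lengths in blocks, and define their sizes as for prefixes. A sequence is \textit{open} if none of its blocks is followed by a cut. Let $x$ range over the openers, let $y$ range over the repeaters, and let $i,j\geq0$. The open sequences are those of length less than $n-t$ that have the following forms:
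\begin{itemize}
\item $y^i0^j$, if $a$ is an opener;
\item $0^j$ or $xy^i0^j$, if $a$ is not an opener, and in addition $a^i0^j$, if $a$ is a repeater.
\end{itemize}
A \textit{stem} is an open sequence, possibly empty, that does not contain the rank $0$. For $1\leq j<n-t$, the number of stems of length $j$ is at least $r$ and at most $r^2+1\leq A^2$.\vspace{0.7em}

\textbf{Step~3) Classes:} The size of a set of phrases is the sum of the sizes of its members. The following partition is what stops an error from spreading. It allows the first phrase of a completion to determine, on its own, the cube of $\cB(N(u))$ that receives the completion.

\begin{lemma}\label{lem_class}
The phrases leaving an active node $u$ can be partitioned into classes, one for each cube $Q$ of $\cB(N(u))$, such that:
\begin{enumerate}
\item[(a)] The class of $Q$ has size $|Q|$.
\item[(b)] Each class has $O(1)$ phrases of each length.
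\item[(c)] For all but $O(1)$ lengths $j$, a class that has a phrase of length $j$ has one of that length ending in an expanding state.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $u=(t,v,a)$ and $\mu_j=N_v((n-t-j)L)$. By (\ref{eqn_kappa}), a sequence of $j$ blocks has size at most $\kappa\mu_j$. If all its blocks are good, its size is at least $\mu_j/\kappa$. This applies in particular to open sequences.

\textit{Pieces.} If $\sigma$ is open or is a phrase, let $P(\sigma)$ be the set of phrases that begin with $\sigma$. Its size equals that of $\sigma$. For an open $\sigma$ of length $j-1$, the \textit{pieces} of $\sigma$ are the sets $P(\sigma b)$, over the ranks $b$ for which $\sigma b$ is not a stem, with one modification. If $t+j<n$ and the phrases $\sigma b$ that end in slow states have total size at most $\mu_j$, we \textit{tie} them to the phrase $\sigma(2r+1)$, and together they form a single piece.

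Slow states have polynomially bounded counts, whereas $\mu_j\geq2^{n-t-j}$. Thus, the tie is made for all but $O(1)$ values of $j$. We will never separate tied phrases. Since $\sigma(2r+1)$ ends in an expanding state, this ensures (c).

Each piece of $\sigma$ has size at most $2\kappa\mu_j$. Let $G(\sigma)$ be the union of the pieces of $\sigma$. Its members have the form $\sigma0^ib$, so it has at most $A$ phrases of each length. As $\sigma$ ranges over the stems, the sets $G(\sigma)$ partition all phrases leaving $u$. We need two properties of these sets.

First, if $\sigma$ is a stem of length $j\geq1$, then $G(\sigma)$ has size between $\mu_j/(2\kappa)$ and $\kappa\mu_j$. Indeed, if $\sigma b$ is a stem, then $b$ is a repeater, and $\sigma(b-1)$ is a phrase of at least the same size. Thus, $G(\sigma)$ has at least half the size of $\sigma$.

Second, if $\sigma$ is open and nonempty, then $G(\sigma)$ is \textit{splittable}: it has a subset of every size from $0$ to its own, and this subset separates no tied phrases. We use downward induction on the length $j-1$ of $\sigma$. If $t+j=n$, all pieces have size $1$. Otherwise, the piece $P(\sigma0)=G(\sigma0)$ is splittable by induction. A splittable set remains splittable when we add a piece that is no larger than the set. Add the phrases $\sigma1,\sigma3,\dots,\sigma(2r-1)$, none of which is larger than $\sigma0$. The set now has size at least $r\mu_j/\kappa\geq2\kappa\mu_j$, so all other pieces can be added as well.

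\textit{Packing.} Regard the cubes of $\cB(N(u))$ as bins, to be filled in order of nonincreasing size. At any time, let $U$ be the total size of the unplaced phrases, which equals the total free space. Call the first bin that is not full the \textit{current} bin. There are one or two bins on each level, so the size $2^k$ of the current bin satisfies
\begin{equation}\label{eqn_bin}
2^k\leq U<2^{k+2}.
\end{equation}

We proceed in stages $j=1,\dots,n-t$. In stage $j$, take the pieces of all unused stems of length $j-1$, and put them one at a time into the current bin. Initially, all stems are unused. If a piece does not fit, we \textit{top up} the bin and then try the piece again. To top up, add sets $G(\sigma)$ for unused stems $\sigma$ of length $j$ until the bin is full. The last of these sets is split so that the bin is filled exactly, and its remainder goes into the next bin. These stems are now \textit{used}. The gap to be filled is less than $2\kappa\mu_j$, so a top-up uses at most $4\kappa^2$ stems.

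We check that this procedure succeeds. During stage $j$, every unplaced phrase begins with a stem of length $j-1$, so
\begin{equation}\label{eqn_upper}
U\leq A^3\kappa\mu_j.
\end{equation}
In the last stage, all pieces have size $1$, and no top-up occurs. Consider an earlier stage, and suppose that at most $2+6\log A$ top-ups have occurred in it so far. Even after one more, the number of used stems of length $j$ is at most $4\kappa^2(3+6\log A)\leq r/2$. Thus, enough stems are available. The phrases that begin with the remaining stems are still unplaced, which gives
\begin{equation}\label{eqn_lower}
U\geq r\mu_j/(2\kappa)\geq40\kappa\mu_j.
\end{equation}
By (\ref{eqn_bin}), the next bin is larger than $\kappa\mu_j$, so the remainder fits. By (\ref{eqn_bin})--(\ref{eqn_lower}), every bin topped up in this stage, including the new one, has size between $\kappa\mu_j$ and $A^3\kappa\mu_j$. There are at most $2+6\log A$ such bins, so the supposition continues to hold. All phrases are therefore placed and all bins are filled, which proves (a).

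Whenever a set is about to be placed in stage $j$, we have $\mu_j\leq U\leq A^3\kappa\mu_j$. This includes the last stage, where $\mu_j=1$. By (\ref{eqn_double}) and (\ref{eqn_bin}), a given bin receives sets in only $O(\log(\kappa A))$ stages. In each stage, it receives at most $A^3+A^2$ sets, each with at most $A$ phrases of any one length. This proves (b).
\end{IEEEproof}\vspace{0.7em}

\textbf{Step~4) Offsets:} Fix an active node $u$ at position $t$ and a cube $Q$ of $\cB(N(u))$. For each phrase $\pi$ in the class of $Q$, take a copy of $\cB(N(u'))$, where $u'$ is the node at which $\pi$ ends. Let $\cF_j$ be the union of the copies for the phrases of length $j$. Each nonempty $\cF_j$ is full, and it is $O(1)$-thin by Lemma~\ref{lem_class}(b).

Exponential counts eventually exceed polynomial ones. By Lemma~\ref{lem_class}(c), all but $O(1)$ of the nonempty families $\cF_j$ therefore have the height of $\cB(N_w((n-t-j)L))$ for some expanding $w$. For each $w$, a given height arises from at most two values of $j$, by (\ref{eqn_double}). Hence, $O(1)$ families have any given height, and Lemma~\ref{lem_tile} shows that they tile $Q$ with weight $O(1)$. Denote the offset of the cube $Q'$ in the copy for $\pi$ by $\omega_u(\pi,Q')$. We have
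\begin{equation}
\|\omega_u(\pi,Q')\|=O(1),
\end{equation}
regardless of the length of $\pi$.\vspace{0.7em}

\textbf{Step~5) Tails:} This step is needed only when slow states exist.

\begin{lemma}\label{lem_tail}
Each tail block can be given a label of weight $O(1)$, depending only on the block, the state before it, and the number of remaining blocks, such that the following holds. Let $\Delta$ be the XOR of the labels of a tail. Let $X_v(i)$ be the multiset of values of $\Delta$ on the tails of $i$ blocks that leave a slow state $v$. Then $X_v(i)\approx\cB(N_v(iL))$, uniformly in $i$.
\end{lemma}

\begin{IEEEproof}
The strongly connected component of a slow state is either a simple cycle or a single state without a loop, since otherwise its count would grow exponentially. The cycle lengths divide $L$. Hence, in the graph whose vertices are the slow states and whose edges are blocks, every simple cycle is a loop, and each state has at most one loop. We use induction in reverse topological order. The same induction shows that $N_v(iL)$ is a polynomial in $i$ for large $i$.

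Give the label $0$ to every block that is not a loop. Let $Y_i$ be the part of $X_v(i)$ that comes from tails not beginning with a loop, and put $w_i=|Y_i|$. In particular, $Y_0=\{0\}$. Induction and Lemma~\ref{lem_merge} give $Y_i\approx\cF_i\triangleq\cB(w_i)$. This settles the case where $v$ has no loop.

Otherwise, label the loop by $\Gamma_i\oplus\Gamma_{i-1}$ when $i$ blocks remain, counting the loop itself. The integers $\Gamma_i$ are chosen below. The labels telescope, so
\begin{equation}\label{eqn_tele}
X_v(i)=\Gamma_i\oplus\bigsqcup_{j=0}^i(\Gamma_j\oplus Y_j).
\end{equation}
If $w_i$ is eventually zero, take all $\Gamma_i=0$. Then $X_v(i)$ has $O(1)$ elements of weight $O(1)$, and we are done.

If it is not, fix $i_0\geq1$ such that $1\leq w_i\leq w_{i+1}\leq2w_i$ for $i\geq i_0$. For these $i$, let $k_i$ be the height of $\cF_i$, and define $R_i$, $\cF'_i$, and $\cH_i$ as in the proof of Lemma~\ref{lem_tile}, using $S_i=\sum_{j=0}^iw_j$. Then $R_{i+1}-R_i=|\cH_i|\leq3w_i<6\cdot2^{k_i}$. Thus, $R_{i+1}-R_i=b_i2^{k_i}$ for an integer $0\leq b_i\leq5$.

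Let $\gamma(x)=x\oplus\lfloor x/2\rfloor$ be the Gray map. It is linear with respect to $\oplus$ and permutes each $[2^\ell,2^{\ell+1})$. It also satisfies $\|\gamma(x)\oplus\gamma(x+2^k)\|\leq2$, because the $1$'s of $x\oplus(x+2^k)$ are consecutive. Set $\Gamma_i=\gamma(R_i)$ for $i\geq i_0$, and $\Gamma_i=0$ for $i<i_0$. All labels then have weight $O(1)$.

If $2^k\mid x$, then $\gamma([x,x+2^k))=\gamma(x)\oplus[0,2^k)$. For $j\geq i_0$, the set $\Gamma_j\oplus\gamma([R_j,R_{j+1}))$ is therefore $10$-close to a family of $b_j$ cubes of level $k_j$. By Lemma~\ref{lem_merge} and (\ref{eqn_H}),
\[
\big(\Gamma_j\oplus(\cF_j\setminus\cF_j')\big)\sqcup\big(\Gamma_{j+1}\oplus\cF_{j+1}'\big)\approx\Gamma_j\oplus\cH_j\approx\gamma([R_j,R_{j+1})).
\]
Let $i\geq i_0$, as smaller $i$ are trivial. Replace each $Y_j$ in (\ref{eqn_tele}) by $\cF_j$, and apply the last relation for $i_0\leq j<i$. The families $\cF_j$ with $j<i_0$, together with $\cF'_{i_0}$, contribute $R_{i_0}=O(1)$ points, which we match arbitrarily with $\gamma([0,R_{i_0}))$. We obtain
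\[
X_v(i)\approx\big(\gamma(R_i)\oplus\gamma([0,R_i))\big)\sqcup(\cF_i\setminus\cF_i').
\]
The first set is $\gamma(\Omega(R_i))=\Omega(R_i)$, which is $1$-close to a $1$-thin family. Lemma~\ref{lem_merge} completes the induction.
\end{IEEEproof}\vspace{0.7em}

\textbf{Step~6) Rule and Algorithms:} By backward induction on the position, we define a bijection $\phi_u$ from the completions of a node $u$ to the points of $\cB(N(u))$.
\begin{itemize}
\item At position $n$, the empty completion goes to the only point, which is $0$.
\item At an earlier node with a slow state, Lemma~\ref{lem_tail} gives a bijection that is within $O(1)$ bits of $\Delta$.
\item At an active node, write the completion as $\pi z$, where the phrase $\pi$ ends at $u'$. Suppose that $\phi_{u'}(z)$ is the point $x$ of the cube $Q'$. Then $\phi_u(\pi z)$ is the point $\omega_u(\pi,Q')\oplus x$ of the cube whose class contains $\pi$. The tilings of Step~4 make this a bijection.
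\end{itemize}
There are $O(1)$ headers, and each determines a node $u$ at position $0$. The union of their families $\cB(N(u))$ is $O(1)$-thin and has size $N(m)$. Map it onto $\Omega(N(m))$ by Lemma~\ref{lem_merge}, and then XOR with $N(m)$. The result is a bijection $g:\cC_m\to[0,N(m))$.

Suppose that $\bc$ has phrases $\pi_1,\dots,\pi_f$, which leave the nodes $u_1,\dots,u_f$. Let $Q_i$ be the cube whose class contains $\pi_i$. Unwinding the definition gives the \textit{encoding-decoding rule}
\begin{equation}\label{eqn_rule}
g(\bc)=N(m)\oplus\bigoplus_{i=1}^{f-1}\omega_{u_i}(\pi_i,Q_{i+1})\oplus\Delta(\bc)\oplus\varepsilon(\bc),\qquad\|\varepsilon(\bc)\|=O(1).
\end{equation}
Here, $\Delta(\bc)$ is the XOR of the tail labels. The term $\varepsilon(\bc)$ collects the offset of the last phrase and the changes made by Lemmas~\ref{lem_tail} and~\ref{lem_merge}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm_main}]
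\textit{Error propagation.} Let $d(\bc,\bc')=D\geq1$. Call position $t$ \textit{dirty} if the two words differ in one of the blocks $t-3,\dots,t$. At most $4D$ positions are dirty. At every other position, the words agree on the block, on whether there is a cut, on the node if there is one, and on the tail label if there is one.

The \textit{span} of the $i$th offset in (\ref{eqn_rule}) is the set of positions from the start of $\pi_i$ to the end of $\pi_{i+1}$. This offset is determined by $u_i$, $\pi_i$, and $\pi_{i+1}$. Hence, the offsets whose spans have no dirty position are the same in both words, and they cancel in $g(\bc)\oplus g(\bc')$. Each position lies in at most three spans of each word. At most $24D$ offsets, $8D$ labels, and two terms $\varepsilon$ remain. Each has weight $O(1)$, so $\|g(\bc)\oplus g(\bc')\|\leq KD$ for a constant $K$.

\textit{Efficiency.} There are $O(m)$ nodes, each with $O(m^2)$ phrases and $O(m)$ cubes, and there are polynomially many tails. All the above choices are made by explicit procedures on $O(m)$-bit integers. They can therefore be tabulated in polynomial time.

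To evaluate $g$, parse the codeword and look up each phrase, and the tail, by following its blocks in a prefix tree. Then flip the $O(1)$ bits of each term in (\ref{eqn_rule}). To evaluate $g^{-1}$, XOR the index with $N(m)$ and read it from the most significant bit. Cubes are always placed disjointly at multiples of their sizes, so their leading bits form a prefix code. One prefix tree gives the header and the first cube. Each subsequent tree gives a phrase and the next cube. The last cube and the remaining $O(\log m)$ bits give the tail. In both directions, each bit and each block is handled $O(1)$ times.

\textit{The explicit bound.} Suppose that bridging with $\tau$ symbols is possible. If there is only one state, then $N(m)=1$. Otherwise, every state leads to every state in exactly $p+\tau$ steps. By the Perron--Frobenius theorem, all states are expanding and have the same type. We may take $h=1$, since the condition on cycle lengths was used only in Step~5. All allowed blocks are good. From $N_w(x)\leq N_v(x+p+\tau)\leq q^{p+\tau}N_v(x)$, we may take $\kappa=q^{p+\tau}$.

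Choose the least $L$ with $\min_vN_v(L)\geq\kappa^{20}$. Then $L\geq p$, $A\leq q\kappa^{21}\leq\kappa^{22}$, and $2r+2\leq\kappa^{20}$, as Step~1 requires. There are at most $q^p\leq A$ states and at most $q^pA$ headers. By the counts in Steps~3 and~4, we apply Lemmas~\ref{lem_merge} and~\ref{lem_tile} with $C$ at most a fixed power of $A$. All the weights above are then $O(\log A)$, and so $K=O((p+\tau)\log q)$.
\end{IEEEproof}

\section{Constraints Beyond Finite Sets of Patterns}\label{sec_sofic}

In a general constrained system, one error can change the state over an arbitrarily long stretch. We make the contribution of such a stretch independent of the state, apart from $O(1)$ bits.

\begin{IEEEproof}[Proof of Theorem~\ref{thm_sofic}]
An allowed word is \textit{synchronizing} for a labeled graph if all paths with that label end at the same vertex. An irreducible system has a strongly connected presentation that has a synchronizing word and in which the edges leaving each vertex have distinct labels \cite[Sec.~3.3]{lind}. In this presentation, every allowed word that contains a synchronizing word is itself synchronizing.

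\textbf{Step~1)} A state is now a nonempty set of vertices, and the state after a prefix is the set of vertices at which it can end. Let $N_v(x)$ count the words of length $x$ that can be read from some vertex of $v$. If $\lambda$ is the Perron eigenvalue, its positive eigenvector gives $N_v(x)=\Theta(\lambda^x)$. Hence, (\ref{eqn_kappa}) holds for all $v,w,x$ with a suitable $\kappa$. If $\lambda=1$, then $N(m)$ is bounded and any rule will do. Assume $\lambda>1$, so that all states are expanding and $t^*=n$.

Call an allowed block \textit{good} if it is synchronizing, and \textit{bad} otherwise. For some $\ell$, every vertex starts a path of length $\ell$ with a synchronizing label. Deleting these paths from the $\ell$th power of the graph lowers its spectral radius below $\lambda^\ell$, as one sees by applying the remaining matrix to the positive eigenvector. The number $J$ of bad blocks is therefore $o(\lambda^L)$. Fix $L$ so that at least $4\kappa J+2r+2$ good blocks are allowed after every state. Number the bad blocks $0,\dots,J-1$, independently of the state. Use a header of length between $1$ and $L$.

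\textbf{Step~2)} A position $0<t<n$ is \textit{blind} if block $t$ is bad. At any other position $t<n$, block $t$ determines the state. If $t$ is blind, we set $a_{t+1}=2r+1$, whatever block $t+1$ is. Otherwise, ranks are defined as before. Thus, $a_t$ still depends only on $t$ and on blocks $t-1$ and $t$.

We use the same test for cuts. If $t$ is blind, both $t$ and $t+1$ are cuts. The active nodes are now those at the cuts $t<n$ that are not blind, and phrases begin only at active nodes. A phrase that ends at a blind position is followed by a \textit{blind run}, which extends to the first position that is not blind.

We assign to each node $u$ a family $\cE(u)$ of size $N(u)$. If $u$ is not blind, $\cE(u)=\cB(N(u))$. To treat blind nodes, put $\nu_t=\min_vN_v((n-t)L)$, and note that
\begin{equation}\label{eqn_nu}
\nu_t\geq(4\kappa J+2)\nu_{t+1},\quad t<n.
\end{equation}
For $t<n$, let $M_t$ be the power of $2$ with $\nu_t/4<M_t\leq\nu_t/2$, and set $M_n=0$. For $t<n$ and $N\geq\nu_t$, the family $\cB(N)$ contains a cube of size $M_t$.

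The family of a blind node $u$ at position $t$ will consist of a \textit{main} cube of size $M_t$ and some \textit{spare} cubes. We define it by backward induction. The node has one \textit{child} for each allowed next block, and each child has its own copy of its family. If $t<n-1$, divide $[0,JM_{t+1})$ into $J$ slots of size $M_{t+1}$. If bad block $i$ is allowed, put the main cube of that child in slot $i$. Fill each remaining slot with a cube of size $M_{t+1}$, taken from a separate child that is not blind. If $t=n-1$, no child is blind and there are no slots.

By (\ref{eqn_kappa}) and (\ref{eqn_nu}), the children that supply slots have total size at most $J\kappa\nu_{t+1}\leq\nu_t/4<M_t$. The other children have total size at least $3\nu_t/4>M_t$, and their cubes form a full family. We can therefore choose some of their cubes which, together with all spare cubes of the blind children, form a family $\cH$ of size exactly $M_t-JM_{t+1}$.

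The cubes of children that are neither in a slot nor in $\cH$ become the spare cubes of $u$, with offset $0$. They all come from children that are not blind, so the spare cubes of any node form a $2A$-thin family. Consequently, $\cH$ is $O(1)$-thin. The sizes of its cubes are at most $M_t$, so they divide $M_t$. By Lemma~\ref{lem_interval}, $\cH$ tiles $[JM_{t+1},M_t)$ with weight $O(1)$. This completes the main cube, and it gives a bijection from the points of all children to $\cE(u)$.

\textbf{Steps~3 and 4)} In Lemma~\ref{lem_class}, we change only the ties. Each phrase $\sigma b$ that ends at a blind position is tied to a separate phrase $\sigma b'$, where $b'>2r$ is the rank of a good block. Pieces still have size at most $2\kappa\mu_j$, so the proofs of (a) and (b) apply unchanged.

In Step~4, use $\cE(u')$ in place of $\cB(N(u'))$. Because of the ties, each nonempty $\cF_j$ contains the family of a node at position $t+j$ that is not blind. If $t+j<n$, this family has all levels up to $\log M_{t+j}$. A blind node at that position has no larger cube, since its spare cubes have size at most $\kappa\nu_{t+j+1}<M_{t+j}$. Hence, $\cF_j$ is full, and its height is determined by nodes that are not blind. Lemma~\ref{lem_tile} applies as before.

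\textbf{Steps~5 and 6)} There is no tail. Define the bijections $\phi_u$ onto $\cE(u)$, and then $g$, by composing the above maps. Consider a blind run. At each of its blind positions except the last, the point lies in the main cube, because every cube of a blind child is placed there. Let $i_t$ be the number of the bad block at a blind position $t$. At each blind position $t$ of the run except the last two, the offset is then $i_{t+1}M_{t+1}$.

Thus, the offsets of the run have XOR equal to $\bigoplus i_tM_t$, taken over its blind positions, up to a correction of weight $O(1)$. Combine this correction with the offset of the phrase $\pi_i$ that precedes the run. The next phrase $\pi_{i+1}$ determines the cube at the end of the run. The combined term is therefore determined by $u_i$ and the blocks from the start of $\pi_i$ to the end of $\pi_{i+1}$. For the last phrase, it goes into $\varepsilon(\bc)$.

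It follows that (\ref{eqn_rule}) holds with these combined terms and with $\Delta(\bc)=\bigoplus_{t\text{ blind}}i_tM_t$. Each $i_tM_t$ has weight $O(1)$ and depends only on $t$ and block $t$. At a position that is not dirty, two codewords agree on blindness, on cuts, and on the active node if there is one. The cancellation argument for Theorem~\ref{thm_main} now applies. The algorithms also apply, with one additional table for each of the $O(m)$ blind nodes.
\end{IEEEproof}

\begin{remark}
Irreducibility cannot simply be dropped from Theorem~\ref{thm_sofic}. The binary words with at most one $1$ form a constrained system with $N(m)=m+1$, and any two of them are within distance $2$. With $s=\lfloor\log(m+1)\rfloor$, the indices $0$ and $2^s-1$ show that every rule has $K\geq s/2$.
\end{remark}

\section{Examples and Comparisons}\label{sec_comp}

\begin{example}
In the two-dimensional magnetic recording model of \cite{hdc}, a symbol is a column of bits on adjacent tracks. Consider any number $w\geq3$ of tracks, so that $q=2^w$. Forbid a bit from being surrounded by its complement in all eight neighboring places, or alternatively in the four nearest ones. These are the square and plus isolation constraints, and both have $p=3$. Three consecutive columns are allowed whenever two adjacent ones are equal. We can thus bridge with $\tau=2$ by repeating the last column of one word and the first column of the next. Theorem~\ref{thm_main} gives $K=O(w)$ at every length.

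This order is optimal. The indices $0$ and $2^s-1$, where $s=\lfloor\log N(m)\rfloor$, show that every rule has $K\geq s/m$. Repeating columns in pairs shows that $s/m\geq w/2$.
\end{example}

\begin{remark}
The codebook is unchanged, so the bridging methods of \cite{hdc} apply and give the same rates. Codewords can also be removed for self-clocking. The set $[0,N)$ is connected under single-bit changes, because clearing a bit never leaves it. To remove $\bc$, take a simple path $g(\bc)=x_0,x_1,\dots,x_l=N-1$ in this set, and replace the index $x_i$ by $x_{i-1}$ for $i\geq1$. The remaining words are now indexed by $[0,N-1)$, and $K$ has increased by at most $2$.
\end{remark}

Our results relate to earlier work as follows.
\begin{enumerate}
\item Lexicographic rules \cite{tang,cover,hdc,ryabko1} have the same message length as ours, but their error propagation can be linear in $m$. Floating-point and arithmetic variants \cite{immink,ryabko2} reduce the complexity at a small cost in rate. The effect of errors on enumerative decoding is studied in \cite{janssen}.
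\item State splitting \cite{ach,karabed} bounds the error propagation at a fixed rational rate; see \cite{akhavan} for recent work on its decoding windows. For finitely many patterns, this already reaches capacity when the capacity is rational. Our bound does not depend on the gap to capacity, and it holds at the exact optimal message length.
\item Succinct data structures store unconstrained strings \cite{dpt}, and walks on a strongly connected graph \cite{vwy}, with constant redundancy and local access. They operate on words of $\Theta(\log m)$ bits. Smooth and update-efficient compressors \cite{montanari,vatedka} count individual bits, but they are designed for random sources at a fixed gap to entropy. Our rules are exact bijections, and the bound counts bits for every pair of codewords. An exact result of this kind for a different set is the bijection between the Boolean cube and the Hamming ball in \cite{bcs}.
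\item The price of our method is its constants and its storage. We have not optimized $K$, and our polynomial-size tables are larger than the list of cardinalities stored for a LOCO code. We do not claim a gain at the short lengths simulated in \cite{hdc}.
\end{enumerate}

\section{Conclusion}\label{sec_conc}

We showed that every finite set of forbidden patterns, and every irreducible constrained system, admits codes of exactly optimal message length with constant worst-case error propagation. Encoding and decoding take linear time after precomputation. The rule rests on a local parsing into phrases, an exact partition of the phrases into classes whose sizes are powers of $2$, and tilings with offsets of bounded weight. It remains to find small constants and tables for specific storage constraints, and to decide whether Theorem~\ref{thm_sofic} holds for all reducible systems of positive capacity.

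\end{document}
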